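\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\bP{\mathbb{P}}
\newcommand{\Exp}{\operatorname{Exp}}

\title[Kronecker moduli and a symmetric quiver]
{Intersection cohomology of Kronecker moduli from a symmetric quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov proved that the quantum Donaldson--Thomas invariants of a symmetric quiver
have non-negative coefficients. For an acyclic quiver with a generic stability
condition these invariants are, by Meinhardt and Reineke, intersection Poincar\'e
polynomials of projective varieties. The varieties are usually singular, and the
standard formulas for the polynomials are alternating sums.

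We remove the signs on the central slope of the $m$-Kronecker quiver, and of every
complete bipartite quiver with $m$-fold arrows. For all dimension vectors of this
slope, divisible or not, the intersection Poincar\'e polynomial is a sum of shifted
Donaldson--Thomas invariants of one explicit symmetric quiver
(Theorem \ref{duality_intro}). This gives a finite rule, free of cancellation, for
every intersection Betti number (Theorem \ref{rule_intro}). At $q=1$ we recover and
extend Reineke's formula for the central ray of the tropical vertex. We do not obtain
a rule for general slopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the intersection cohomology of singular projective moduli
spaces of quiver representations. For a family of such spaces, which contains the
quotients of tuples of square matrices by left and right multiplication, we express it
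through the generators of the Cohomological Hall algebra of a symmetric quiver.

Put $u=-q^{1/2}$ and $(q)_n=(1-q)\cdots(1-q^n)$. To a quiver $Q$ with Euler form
$\chi_Q$ one attaches the series
\begin{equation}\label{HQ}
H_Q=\sum_{\gamma}\frac{u^{\chi_Q(\gamma,\gamma)}}{\prod_i(q)_{\gamma_i}}\,x^{\gamma}.
\end{equation}
If $Q$ is symmetric, this is the character of the Cohomological Hall algebra of
Kontsevich and Soibelman \cite{KS}. Efimov \cite{E} proved that this algebra is free
super-commutative. Its primitive generators of dimension vector $\gamma$ are counted by
a polynomial $\Omega_\gamma(q)\in\Z_{\geq0}[q]$, the quantum Donaldson--Thomas (DT)
invariant; see \eqref{efimov} for the normalization.

In wall-crossing formulas one needs DT invariants of quivers which are not symmetric.
Fix $m,r,s\geq1$. Let $K$ be the quiver with $r$ sources, $s$ sinks, and $m$ arrows from
each source to each sink. Its dimension vectors are pairs
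$\gamma=(\alpha,\beta)\in\Z_{\geq0}^r\times\Z_{\geq0}^s$. We call $\gamma$
\emph{balanced of rank $k$} if $|\alpha|=|\beta|=k$, where $|\cdot|$ is the sum of the
entries. A representation of balanced dimension is semistable if $|\alpha'|\leq|\beta'|$
for the dimension vector $(\alpha',\beta')$ of each subrepresentation. Let $M_\gamma$ be
the projective moduli space of semistable representations. We put
$$I_\gamma(q)=\sum_i\dim IH^{2i}(M_\gamma,\Q)\,q^i$$
if a stable representation of dimension $\gamma$ exists, and $I_\gamma(q)=0$ otherwise.
By \cite{MR}, these are the quantum DT invariants of $K$ on the central slope. For
$r=s=1$ the quiver $K$ is the $m$-Kronecker quiver, and
$$M_{(k,k)}=\bP\bigl(\operatorname{Mat}_k(\C)^{\oplus m}\bigr)/\!/(SL_k\times SL_k).$$

We now define an infinite symmetric quiver $\Gamma$. Its vertices are the triples
$$w=(n,a,b),\qquad n\in\Z,\quad 1\leq a\leq r,\quad 1\leq b\leq s,$$
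and $n$ is called the \emph{level} of $w$. For $w'=(n',a',b')$ we write $w\preceq w'$ if
$(-n,a,b)\leq(-n',a',b')$ lexicographically. In that case $\Gamma$ has
\begin{equation}\label{arrows}
c(w,w')=\max\bigl(0,\ m-1-(n-n')+[a>a']+[b>b']\bigr)
\end{equation}
arrows from $w$ to $w'$, and equally many from $w'$ to $w$. Here $[P]$ is $1$ if $P$ is
true and $0$ if not. For $w=w'$ this means that there are $m-1$ loops at $w$.

A finitely supported dimension vector $\nu$ of $\Gamma$ has \emph{degree}
$\deg\nu=\sum n\,\nu_{(n,a,b)}$. Its \emph{type} is the balanced vector $(\alpha,\beta)$
with $\alpha_a=\sum_{n,b}\nu_{(n,a,b)}$ and $\beta_b=\sum_{n,a}\nu_{(n,a,b)}$. We call
$\nu$ \emph{normalized} if the lowest level in its support is $0$.

\begin{theo}\label{duality_intro}
For each balanced dimension vector $\gamma$ of rank $k\geq1$,
$$I_\gamma(q)=\bigl(1+q^k+\dots+q^{(m-1)k}\bigr)\sum_{\nu}
q^{\deg\nu+\frac12(\chi_\Gamma(\nu,\nu)-\chi_K(\gamma,\gamma))}\,\Omega_\nu(q),$$
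where $\nu$ runs over the normalized dimension vectors of $\Gamma$ of type $\gamma$.
Only finitely many terms are non-zero.
\end{theo}

The right hand side can be made fully explicit. In Section \ref{s:main} we start from the
vertices of $\Gamma$ of levels $0,\dots,m(k-1)$ and apply two elementary moves to the
matrix of $\chi_\Gamma$. The outcome is a finite set $W_k$, each of whose elements $w$
carries a dimension vector $\nu(w)$ and two integers $e_w$ and $B_{ww}$.

\begin{theo}\label{rule_intro}
For each balanced dimension vector $\gamma$ of rank $k\geq1$,
$$I_\gamma(q)=\bigl(1+q^k+\dots+q^{(m-1)k}\bigr)\sum_{w}
q^{e_w+\frac12(B_{ww}-\chi_K(\gamma,\gamma))},$$
where $w$ runs over the elements of $W_k$ for which $\nu(w)$ is normalized and of type
$\gamma$.
\end{theo}

In particular, the DT invariants of $K$ on the central slope are polynomials with
non-negative coefficients for a reason which does not involve intersection cohomology.

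The idea of the proof is to study not the generating series $H^{ss}$ of semistable
representations, but the product of all its shifts by $q^{mn}$, $n\geq0$. The
Harder--Narasimhan factorization of $H_K$ is the Gauss decomposition of an infinite
matrix, so this product is a determinant, and hence a sum over partitions. We identify
the sum with a specialization of the formula of Carlsson and Mellit \cite{CM} for the
operator $\nabla$, and read their formula as the series \eqref{HQ} of a symmetric quiver.
The shifts are then removed by the translation symmetry of that quiver, which costs no
signs.

Let us say what is borrowed. The numbers \eqref{arrows} are the summands of the
statistic $\operatorname{dinv}$ of \cite{CM}, and the main theorem of that paper is our
deepest input. For $r=s=1$ and $m\geq2$ the quiver $\Gamma$ was introduced by Mozgovoy
\cite{Mo} to count twisted Higgs bundles on $\bP^1$. The sum over partitions is a Toda tau
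function of the kind studied by Okounkov \cite{O}, and the determinantal technique is
standard. A relation between the central ray and a local projective line is known in
Gromov--Witten theory, by van Garrel, Nabijou and Schuler \cite{GNS}. Our first move is
the unlinking of Ekholm, Kucharski and Longhi \cite{EKL}, which was iterated in
\cite{JKLNS}. Our second move is an identity of Hall \cite{H}.

At $q=1$, the central ray was determined by Reineke \cite{R2} for the Kronecker quiver
and by Reineke and Weist \cite{RW} for $m=1$, following conjectures of Kontsevich and of
Gross and Pandharipande \cite{GP}. The quantum invariants of the Kronecker quiver are
studied in \cite{R3}. Bryan and Su{\l}kowski \cite{BS} relate them to symmetric quivers
in a different way, by comparing the diagonalizations of the two sides of the
wall-crossing identity. To our knowledge, a formula without cancellation was not known.

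The natural goal is such a rule for every quiver and every slope. We fall short of it.
The determinant exists for all slopes of $K$, but we can match it with a symmetric quiver
only when the stability weights are $\pm1$.

Section \ref{s:prelim} collects the published results that we use. Section \ref{s:main}
contains the proofs of Theorem \ref{duality_intro} (Theorem \ref{duality}) and of Theorem
\ref{rule_intro} (Theorem \ref{rule}). In Section \ref{s:appl} we pass to $q=1$, work out
examples, and comment on Higgs bundles.

\section{Preliminaries on Donaldson--Thomas invariants}
\label{s:prelim}

For a quiver with $a_{ij}$ arrows from $i$ to $j$, the Euler form is
$\chi(\gamma,\gamma')=\sum_i\gamma_i\gamma'_i-\sum_{i,j}a_{ij}\gamma_i\gamma'_j$. On series
in $\Z((q^{1/2}))[[x]]$ without constant term in $x$, we use the injective map
$$\Exp\Bigl(\sum c_{j,\gamma}\,q^{j/2}x^\gamma\Bigr)=\prod(1-q^{j/2}x^\gamma)^{-c_{j,\gamma}}.$$
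It turns sums into products and commutes with substitutions of monomials for the
variables $x$. Euler's identities say that
\begin{equation}\label{euler}
\sum_{n\geq0}\frac{u^{\epsilon n^2}x^n}{(q)_n}=\Exp\Bigl(\frac{u^{\epsilon}x}{1-q}\Bigr),
\qquad\epsilon\in\{0,1\}.
\end{equation}
All limits below are $q$-adic, coefficient by coefficient.

\subsection{Symmetric quivers}

For a finite symmetric quiver $Q$ the variables in \eqref{HQ} commute, and
$\Omega_\nu(q)$ is defined by
\begin{equation}\label{efimov}
H_Q=\Exp\Bigl(\frac1{1-q}\sum_{\nu\neq0}u^{\chi_Q(\nu,\nu)}\,\Omega_\nu(q)\,x^\nu\Bigr).
\end{equation}
By \cite[Corollary 4.1]{E}, it lies in $\Z_{\geq0}[q]$. Setting variables equal to zero,
we see that $\Omega_\nu$ depends only on the full subquiver on the support of $\nu$. So it
is also defined for the infinite quiver $\Gamma$. It vanishes if this subquiver is
disconnected, because then its series is a product.

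The quiver $\Gamma$ is invariant under the translation $(n,a,b)\mapsto(n+1,a,b)$. By
\eqref{arrows} we have $c(w,w')\leq m$, and the levels of adjacent vertices differ by at
most $m$. Therefore a normalized $\nu$ with $|\nu|=k$ and $\Omega_\nu\neq0$ is supported on
the levels $0,\dots,m(k-1)$. Note also that, if $\nu$ has type $\gamma$ and $|\nu|=k$,
\begin{equation}\label{parity}
\chi_\Gamma(\nu,\nu)\equiv mk\equiv\chi_K(\gamma,\gamma)\pmod 2.
\end{equation}

\subsection{Semistable representations}

For the quiver $K$ we have
$$\chi_K(\gamma,\gamma')=\sum_a\alpha_a\alpha'_a+\sum_b\beta_b\beta'_b-m|\alpha||\beta'|.$$
We regard $H_K$ as an element of the completed quantum torus with multiplication
\begin{equation}\label{torus}
x^\gamma x^{\gamma'}=u^{m(|\alpha||\beta'|-|\alpha'||\beta|)}\,x^{\gamma+\gamma'}.
\end{equation}
It follows from the definitions that
\begin{equation}\label{easy}
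H_K=H_{\rm sink}\,H_{\rm source},
\end{equation}
where the two factors are the parts of $H_K$ with $\alpha=0$ and with $\beta=0$.

Take the slope function $|\alpha|/(|\alpha|+|\beta|)$. Write the motive of the stack of
semistable representations of dimension $\gamma$ as
$\bL^{-\chi_K(\gamma,\gamma)}P_\gamma(\bL^{-1})$, where $P_\gamma(q)\in\Z[[q]]$. For each
slope $\mu$ put
$$H^\mu=1+\sum_{\gamma\text{ of slope }\mu}u^{\chi_K(\gamma,\gamma)}P_\gamma(q)\,x^\gamma.$$
The Harder--Narasimhan recursion \cite{R1} states that $H_K$ is the product of the series
$H^\mu$, with the slopes decreasing from left to right. We write $H^{ss}=H^{1/2}$ and
group the factors as
\begin{equation}\label{HN}
H_K=H^{>}\,H^{ss}\,H^{<}.
\end{equation}
The non-constant terms of $H^>$ have $|\alpha|>|\beta|$, and those of $H^<$ have
$|\alpha|<|\beta|$. Balanced monomials commute, so we identify $x^{(\alpha,\beta)}$ in
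$H^{ss}$ with the ordinary monomial $X^\alpha Y^\beta$ in the variables
$X=(X_1,\dots,X_r)$ and $Y=(Y_1,\dots,Y_s)$.

Since $\chi_K$ is symmetric on balanced vectors, the main theorem of Meinhardt and
Reineke applies. Combined with Poincar\'e duality on $M_\gamma$, it reads as follows.

\begin{theo}[\cite{MR}]\label{MRthm}
We have
$$H^{ss}(X,Y)=\Exp\Bigl(\frac1{1-q}\sum_{\gamma=(\alpha,\beta)}
u^{\chi_K(\gamma,\gamma)}I_\gamma(q)X^\alpha Y^\beta\Bigr),$$
where the sum is over non-zero balanced dimension vectors.
\end{theo}

We use this equality only as a definition of $I_\gamma(q)$.

\subsection{The operator $\nabla$}

We follow \cite{Mac} for symmetric functions. Thus $\lambda'$ is the transpose of a
partition $\lambda$, and $n(\lambda)=\sum(i-1)\lambda_i$. Square brackets denote plethystic
substitution, in which $X$ stands for $X_1+\dots+X_r$, and similarly for $Y$. Recall that
$s_\lambda[-Z]=(-1)^{|\lambda|}s_{\lambda'}[Z]$.

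We call the Macdonald parameters $p$ and $t$. The operator $\nabla$ multiplies the
modified Macdonald polynomial $\widetilde H_\mu(X;p,t)$ by $p^{n(\mu')}t^{n(\mu)}$. Its
matrix in the Schur basis has entries in $\Z[p,t]$, see \cite{BGHT}. At $t=p^{-1}$ the
polynomial $\widetilde H_\mu$ is a non-zero multiple of $s_\mu[X/(1-p)]$, because
Macdonald polynomials with equal parameters are Schur functions \cite[Chapter VI]{Mac}.
Hence
\begin{equation}\label{nabla}
\nabla|_{t=p^{-1}}\ s_\mu\Bigl[\frac X{1-p}\Bigr]
=p^{n(\mu')-n(\mu)}\,s_\mu\Bigl[\frac X{1-p}\Bigr].
\end{equation}

The formula of Carlsson and Mellit is a sum over multisets of triples $(n,a,b)$ with
$n\geq0$. We write a multiset as a dimension vector $\nu$ of the full subquiver
$\Gamma^+\subset\Gamma$ on the non-negative levels.

\begin{theo}[{\cite[Theorem A]{CM}}]\label{CMthm}
For $m\geq1$ and $k\geq0$, with $\nabla$ acting on the alphabet $X$,
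$$\nabla^m e_k\Bigl[\frac{XY}{(1-p)(1-t)}\Bigr]
=\sum_{|\nu|=k}\frac{t^{\deg\nu}\,p^{\operatorname{dinv}(\nu)}}{\prod_w(p)_{\nu_w}}\,
X^\alpha Y^\beta.$$
Here $\nu$ runs over dimension vectors of $\Gamma^+$, the pair $(\alpha,\beta)$ is the
type of $\nu$, and
$$\operatorname{dinv}(\nu)=\sum_{w\prec w'}c(w,w')\nu_w\nu_{w'}+(m-1)\sum_w\binom{\nu_w}2.$$
\end{theo}

As usual, $\nabla$ is applied before the alphabets are restricted to $r$ and $s$ letters.

\section{Reduction to a symmetric quiver}
\label{s:main}

\begin{theo}\label{duality}
We have
\begin{equation}\label{product}
\prod_{n\geq0}H^{ss}(q^{mn}X,Y)=H_{\Gamma^+}\big|_{x_{(n,a,b)}=q^nX_aY_b}.
\end{equation}
Consequently, for each balanced dimension vector $\gamma$ of rank $k\geq1$,
\begin{equation}\label{formula}
I_\gamma(q)=\frac{1-q^{mk}}{1-q^k}\sum_{\nu}
q^{\deg\nu+\frac12(\chi_\Gamma(\nu,\nu)-\chi_K(\gamma,\gamma))}\,\Omega_\nu(q),
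\end{equation}
where $\nu$ runs over the normalized dimension vectors of $\Gamma$ of type $\gamma$.
\end{theo}

\begin{proof}
The right hand side of \eqref{product} converges. Indeed, for $|\nu|=k$ we have
$\chi_\Gamma(\nu,\nu)\geq-mk^2$, and only finitely many such $\nu$ on $\Gamma^+$ have a given
degree. We will show that both sides of \eqref{product} are equal to
$$T=\sum_\lambda u^{(2-m)|\lambda|}\,q^{m(n(\lambda')-n(\lambda))}\,
s_\lambda\Bigl[\frac X{1-q}\Bigr]s_\lambda\Bigl[\frac Y{1-q}\Bigr].$$

\begin{lemma}\label{left}
The left hand side of \eqref{product} equals $T$.
\end{lemma}

\begin{proof}
For $\gamma=(\alpha,\beta)$, define a matrix $\rho(x^\gamma)$ with rows and columns indexed
by $\Z$:
$$\rho(x^\gamma)_{ij}=\begin{cases}
u^{m|\alpha|(i+j)}X^\alpha Y^\beta&\text{if }i-j=|\beta|-|\alpha|,\\
0&\text{otherwise.}\end{cases}$$
If $i-l=|\beta|-|\alpha|$ and $l-j=|\beta'|-|\alpha'|$, then
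\begin{align*}
|\alpha|(i+l)+|\alpha'|(l+j)-(|\alpha|+|\alpha'|)(i+j)
&=|\alpha|(l-j)-|\alpha'|(i-l)\\
&=|\alpha||\beta'|-|\alpha'||\beta|.
\end{align*}
So $\rho$ respects \eqref{torus}. It extends to the completed torus, because in each
degree in $X,Y$ only finitely many diagonals occur. Put $A=\rho(H_K)$. For a matrix $C$,
let $C^{(N)}$ be its block with rows and columns $0,\dots,N-1$. We compute the limit of
$\det A^{(N)}$ in two ways.

First, \eqref{HN} gives $A=UDL$. Here $U=\rho(H^>)$ is upper unitriangular,
$L=\rho(H^<)$ is lower unitriangular, and $D=\rho(H^{ss})$ is diagonal with
$D_{nn}=H^{ss}(q^{mn}X,Y)$. Thus
$$A^{(N)}=U^{(N)}D^{(N)}L^{(N)}+E_N,\qquad (E_N)_{ij}=\sum_{l\geq N}U_{il}D_{ll}L_{lj}.$$
Fix $d$, and work modulo monomials of degree greater than $d$ in $X,Y$. In the entries of
$U,D,L$ with non-negative indices, the exponent $m|\alpha|(i+j)$ is non-negative. Hence the
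$q$-adic valuations of their coefficients have a lower bound which depends only on $d$.
If $0\leq i<N\leq l$, then every monomial in $U_{il}$ has $|\alpha|\geq1$, so it carries a
factor $u^{m|\alpha|(i+l)}$ of valuation at least $N/2$. A monomial of degree at most $d$ in
the expansion of the determinant involves at most $d$ non-constant terms of these
matrices, and the constant terms are $0$ or $1$. So all contributions which involve $E_N$
have valuation at least $N/2-\kappa_d$, with $\kappa_d$ independent of $N$. We conclude that
\begin{equation}\label{lim}
\lim_{N\to\infty}\det A^{(N)}=\prod_{n\geq0}H^{ss}(q^{mn}X,Y).
\end{equation}

Second, put $X'=-q^{1/2}X/(1-q)$ and $Y'=-q^{1/2}Y/(1-q)$, in the plethystic sense. By
\eqref{euler} with $\epsilon=1$,
$$\rho(H_{\rm sink})_{il}=h_{i-l}[Y'],\qquad
\rho(H_{\rm source})_{lj}=u^{m(j^2-l^2)}\,h_{j-l}[X'].$$
By \eqref{easy}, $A$ is the product of these two matrices. In $A^{(N)}$ only intermediate
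indices $l\leq N-1$ occur, finitely many in each degree. We apply the Cauchy--Binet
formula. The sequences $l_1<\dots<l_N\leq N-1$ are given by $l_i=i-1-\lambda_i$, where
$\lambda$ is a partition with at most $N$ parts. By the Jacobi--Trudi identity, the two
minors corresponding to $\lambda$ are $s_\lambda[Y']$ and $u^{mv}s_\lambda[X']$, where
$$v=\sum_i\bigl((i-1)^2-l_i^2\bigr)=\sum_i\bigl(2(i-1)\lambda_i-\lambda_i^2\bigr)
=2n(\lambda)-2n(\lambda')-|\lambda|.$$
Moreover,
$$s_\lambda[X']\,s_\lambda[Y']=u^{2|\lambda|}\,
s_{\lambda'}\Bigl[\frac X{1-q}\Bigr]s_{\lambda'}\Bigl[\frac Y{1-q}\Bigr].$$
Letting $N\to\infty$ and replacing $\lambda$ by $\lambda'$, we find that the limit in
\eqref{lim} is $T$.
\end{proof}

\begin{lemma}\label{right}
The right hand side of \eqref{product} equals $T$.
\end{lemma}

\begin{proof}
We substitute $p=q^{-1}$ and $t=q$ in Theorem \ref{CMthm}. To justify this, let
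$R\subset\Q[p][[t]]$ be the subring of series whose degree in $p$ is bounded. The
substitution is a ring homomorphism $R\to\Q((q))$. After multiplication by
$(p)_k(t)_k$, the sum over $\nu$ has coefficients in $R$, since $\operatorname{dinv}$ is
bounded for $|\nu|=k$. On the other side, the dual Cauchy identity gives
\begin{equation}\label{cauchy}
e_k\Bigl[\frac{XY}{(1-p)(1-t)}\Bigr]
=\sum_{|\lambda|=k}s_{\lambda'}\Bigl[\frac X{1-p}\Bigr]s_{\lambda}\Bigl[\frac Y{1-t}\Bigr].
\end{equation}
After multiplication by $(p)_k(t)_k$, each summand has coefficients in $\Z[p,t]$, and so
does its image under $\nabla^m$. The image of $(p)_k(t)_k$ in $\Q((q))$ is non-zero, so we
may substitute and divide again.

By \eqref{nabla} and \eqref{cauchy}, and since
$s_{\lambda'}[X/(1-q^{-1})]=(-q)^ks_\lambda[X/(1-q)]$, the left hand side of Theorem
\ref{CMthm} becomes
$$(-q)^k\sum_{|\lambda|=k}q^{m(n(\lambda')-n(\lambda))}\,
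s_\lambda\Bigl[\frac X{1-q}\Bigr]s_\lambda\Bigl[\frac Y{1-q}\Bigr]=(-1)^ku^{mk}\,T_k,$$
where $T_k$ is the part of $T$ with $|\lambda|=k$.

On the right hand side we use $1/(p)_n=(-1)^nq^{n(n+1)/2}/(q)_n$. We have
$$\chi_\Gamma(\nu,\nu)=(2-m)\sum_w\nu_w^2-2\sum_{w\prec w'}c(w,w')\nu_w\nu_{w'},$$
and therefore
$$-\operatorname{dinv}(\nu)+\sum_w\binom{\nu_w+1}2=\frac{\chi_\Gamma(\nu,\nu)+mk}2.$$
The numerator is even, so the right hand side becomes
$$(-1)^ku^{mk}\sum_{|\nu|=k}\frac{u^{\chi_\Gamma(\nu,\nu)}}{\prod_w(q)_{\nu_w}}\,
q^{\deg\nu}X^\alpha Y^\beta.$$
It remains to cancel $(-1)^ku^{mk}$ and to sum over $k$.
\end{proof}

This proves \eqref{product}. Now write both of its sides as $\Exp$ of a series, by
Theorem \ref{MRthm} on the left and by \eqref{efimov} on the right. On the right we apply
\eqref{efimov} to the levels $0,\dots,N$ and let $N\to\infty$. Comparing the coefficients
of $X^\alpha Y^\beta$, we get
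$$\frac{u^{\chi_K(\gamma,\gamma)}I_\gamma(q)}{1-q^{mk}}
=\sum_\nu u^{\chi_\Gamma(\nu,\nu)}\,q^{\deg\nu}\,\Omega_\nu(q),$$
where $\nu$ runs over all dimension vectors of $\Gamma^+$ of type $\gamma$. Each of them is
the translate of a unique normalized vector by a unique $j\geq0$. Translation by $j$
preserves $\chi_\Gamma$ and $\Omega_\nu$, and adds $jk$ to the degree. So the sum is
$(1-q^k)^{-1}$ times the sum over normalized vectors, which is finite. By \eqref{parity}
the signs on the two sides agree, and \eqref{formula} follows.
\end{proof}

We now construct the set $W_k$. Fix $k\geq1$. A \emph{system} consists of a finite set $W$,
a symmetric integer matrix $B=(B_{ww'})_{w,w'\in W}$ such that
\begin{equation}\label{signs}
B_{ww'}\leq0\ \text{ for }w\neq w',\qquad B_{ww}\leq1,
\end{equation}
and, for each $w\in W$, an integer $e_w$ and a dimension vector $\nu(w)$ of $\Gamma$. We
write $|w|=|\nu(w)|$ and require $1\leq|w|\leq k$. There are two moves.

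\smallskip\noindent
\emph{Move I} applies to $w\neq w'$ with $B_{ww'}<0$ and $|w|+|w'|\leq k$. Add a new element
$w''$ with $\nu(w'')=\nu(w)+\nu(w')$ and $e_{w''}=e_w+e_{w'}$, and put
$$B_{w''v}=B_{wv}+B_{w'v}\quad(v\in W),\qquad B_{w''w''}=B_{ww}+2B_{ww'}+B_{w'w'}.$$
After that, increase $B_{ww'}=B_{w'w}$ by $1$.

\smallskip\noindent
\emph{Move II} applies to $w$ with $B_{ww}<0$ and $2|w|\leq k$. Replace $w$ by elements $w_l$,
$1\leq l\leq k/|w|$, with $\nu(w_l)=l\nu(w)$ and $e_{w_l}=l(e_w-1)$, and put
$$B_{w_lv}=lB_{wv}\quad(v\in W\setminus\{w\}),\qquad
B_{w_lw_{l'}}=ll'B_{ww}+2\min(l,l').$$

Both moves preserve \eqref{signs}. For Move I, this is because $B_{ww}+B_{ww'}\leq0$ and
$B_{w'w'}+B_{ww'}\leq0$. For Move II, it is because $B_{w_lw_{l'}}\leq l(2-l')$ when
$l\leq l'$.

The \emph{initial system} consists of the vertices of $\Gamma$ of levels
$0,\dots,m(k-1)$. Its matrix is that of $\chi_\Gamma$, the vector $\nu(w)$ is the unit
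vector at $w$, and $e_w$ is the level of $w$. For $j=2,\dots,k$ in turn, we apply moves to
the negative entries $B_{ww'}$ with $|w|+|w'|=j$, including those with $w=w'$, in any
order, until none is left.

\begin{theo}\label{rule}
The procedure terminates. If $W_k$ is the final system, then for each balanced dimension
vector $\gamma$ of rank $k$,
$$I_\gamma(q)=\frac{1-q^{mk}}{1-q^k}\sum_{w}q^{e_w+\frac12(B_{ww}-\chi_K(\gamma,\gamma))},$$
where $w$ runs over the elements of $W_k$ for which $\nu(w)$ is normalized and of type
$\gamma$.
\end{theo}

\begin{proof}
In Move II, identify $w_1$ with $w$. Then a move at stage $j$ increases the entry to which
it is applied and changes no other existing entry. It creates only elements $v$ with
$|v|\geq j$, and these take no part in the stages up to $j$. So each stage is finite, and
it does not disturb the previous ones.

To a system we attach the following series, taken modulo monomials of degree greater
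than $k$ in $x$:
$$H_W=\sum_{n\in\Z_{\geq0}^W}u^{B(n,n)}\prod_w\frac{z_w^{n_w}}{(q)_{n_w}},
\qquad z_w=q^{e_w}x^{\nu(w)}.$$

\begin{lemma}
The moves do not change $H_W$.
\end{lemma}

\begin{proof}
For Move I we use the Durfee rectangle identity
$$\frac1{(q)_i(q)_j}=\sum_{l=0}^{\min(i,j)}\frac{q^{(i-l)(j-l)}}{(q)_{i-l}(q)_{j-l}(q)_l},$$
which counts $i\times j$ matrices over a field with $q^{-1}$ elements according to their
rank. Apply it with $i=n_w$ and $j=n_{w'}$, and take $i-l$, $j-l$, $l$ as the new summation
indices at $w$, $w'$, $w''$. The exponent of $u$ becomes $B(n,n)+2(i-l)(j-l)$, which is
the quadratic form of the new system.

For Move II we use Hall's identity \cite{H}:
$$\frac{q^i}{(q)_i}=\sum_{n_1+2n_2+\dots=i}
\frac{q^{\sum_{l,l'}\min(l,l')n_ln_{l'}}}{\prod_l(q)_{n_l}},$$
which counts nilpotent $i\times i$ matrices according to their Jordan type. Apply it with
$i=n_w$, and take $n_l$ as the summation index at $w_l$. The exponent of $u$ increases by
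$2\sum\min(l,l')n_ln_{l'}$, and $q^{-i}z_w^i=\prod_lz_{w_l}^{n_l}$. Terms with $n_l>0$ for
some $l>k/|w|$ have degree greater than $k$.
\end{proof}

In the final system, $B_{ww'}=0$ if $w\neq w'$ and $|w|+|w'|\leq k$, and
$B_{ww}\in\{0,1\}$ if $2|w|\leq k$. So \eqref{euler} gives, in degrees at most $k$,
$$H_{W_k}=\Exp\Bigl(\frac1{1-q}\sum_{w\in W_k}u^{B_{ww}}q^{e_w}x^{\nu(w)}\Bigr).$$
For the initial system, $H_W$ is the series \eqref{HQ} of a finite subquiver of $\Gamma$,
with $x^\nu$ replaced by $q^{\deg\nu}x^\nu$. Comparing with \eqref{efimov}, we obtain
$$u^{\chi_\Gamma(\nu,\nu)}\,q^{\deg\nu}\,\Omega_\nu(q)
=\sum_{w\in W_k,\ \nu(w)=\nu}u^{B_{ww}}q^{e_w}$$
for all $\nu$ with $|\nu|=k$ supported on this subquiver. These include all the $\nu$ which
contribute to \eqref{formula}. The congruence $B_{ww}\equiv m|w|\pmod2$ holds in the
initial system and is preserved by both moves. Together with \eqref{parity}, it shows
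that all terms of the last equality have the same sign. Substituting into
\eqref{formula} completes the proof.
\end{proof}

\section{Applications to numerical DT invariants}
\label{s:appl}

At $q=1$ the quiver $\Gamma$ can be replaced by a finite one. Let $\overline\Gamma$ be the
symmetric quiver whose vertices are the pairs $(a,b)$ with $1\leq a\leq r$ and
$1\leq b\leq s$, and which has
$$(m-\delta_{aa'})(m-\delta_{bb'})$$
arrows from $(a,b)$ to $(a',b')$. Its dimension vectors $\bar\nu$ are $r\times s$ matrices.
We denote its DT invariants by $\overline\Omega_{\bar\nu}(q)$.

\begin{cor}\label{numerical}
For each non-zero balanced dimension vector $(\alpha,\beta)$,
$$I_{(\alpha,\beta)}(1)=m\sum_{\bar\nu}\overline\Omega_{\bar\nu}(1),$$
where $\bar\nu$ runs over the matrices with entries in $\Z_{\geq0}$, row sums $\alpha$ and
column sums $\beta$.
\end{cor}

\begin{proof}
We first check that $\overline\Gamma$ is the quotient of $\Gamma$ by translations. Let
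$(a,b)\leq(a',b')$ lexicographically, and put $\epsilon=[b>b']$ and
$\epsilon'=[a'>a]+[b'>b]$. By \eqref{arrows}, the number of arrows from $(0,a,b)$ to all the
vertices $(n,a',b')$, $n\in\Z$, is
$$\binom{m+\epsilon}2+\binom{m-1+\epsilon'}2.$$
If both coordinates differ, then $(\epsilon,\epsilon')$ is $(0,2)$ or $(1,1)$, and we get
$m^2$. If exactly one differs, it is $(0,1)$, and we get $m(m-1)$. If none differs, we get
$(m-1)^2$.

Now consider any locally finite symmetric quiver, with Euler matrix $(\chi_{ww'})$.
Comparing coefficients in \eqref{HQ}, we see that
$$H(x)-H\bigl((q^{\delta_{ww'}}x_{w'})_{w'}\bigr)
=u^{\chi_{ww}}x_w\,H\bigl((q^{\chi_{ww'}}x_{w'})_{w'}\bigr).$$
Divide by $H(x)$. By \eqref{efimov} the resulting ratios have Laurent polynomials in
$q^{1/2}$ as coefficients, so we may put $q^{1/2}=1$. We find that the series
$$F_w=\prod_\nu(1-x^\nu)^{(-1)^{\chi(\nu,\nu)}\nu_w\Omega_\nu(1)}$$
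satisfy the well known equations
\begin{equation}\label{functional}
1-F_w=(-1)^{\chi_{ww}}x_w\prod_{w'}F_{w'}^{\chi_{ww'}}.
\end{equation}
These determine the series $F_w$ uniquely, by induction on the degree.

For $\Gamma$, substitute $x_{(n,a,b)}=x_{(a,b)}$. This is allowed, because only finitely many
connected supports of a given size contain $w$. Then $F_{(n,a,b)}$ does not depend on $n$,
and \eqref{functional} turns into the system for $\overline\Gamma$. The signs match,
since for both quivers $\chi(\nu,\nu)\equiv m|\nu|\pmod2$. Compare the exponents of
$1-x^{\bar\nu}$ in the two solutions. The sum of $\nu_{(0,a,b)}$ over a translation orbit
above $\bar\nu$ is $\bar\nu_{(a,b)}$. Choosing $(a,b)$ in the support of $\bar\nu$, we obtain
$$\overline\Omega_{\bar\nu}(1)=\sum_\nu\Omega_\nu(1),$$
where the sum is over the normalized $\nu$ above $\bar\nu$. Now put $q=1$ in
\eqref{formula}.
\end{proof}

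For $r=s=1$, Corollary \ref{numerical} says that $I_{(k,k)}(1)$ is $m$ times the $k$-th
numerical DT invariant of the quiver with one vertex and $(m-1)^2$ loops. This is
Reineke's theorem \cite{R2}, so Theorem \ref{duality} may be viewed as its quantization.

Here is an example. Let $r=s=1$ and $m=3$. Then $\Gamma$ is a chain with two loops at each
vertex and one arrow in each direction between neighbours. For $k=2$, the vectors
$\nu=(2)$ and $\nu=(1,1)$ contribute $1$ and $q$, so that
$$I_{(2,2)}(q)=(1+q^2+q^4)(1+q),$$
in agreement with $M_{(2,2)}\cong\bP^5$. For $k=3$ we have $\chi_K(\gamma,\gamma)=-9$, and
the following vectors contribute.
$$\begin{array}{c|cccc}
\nu&(3)&(2,1)&(1,2)&(1,1,1)\\ \hline
\deg\nu&0&1&2&3\\
\chi_\Gamma(\nu,\nu)&-9&-9&-9&-7\\
\Omega_\nu(q)&1&1+q&1+q&1
\end{array}$$
Hence, for the ten-dimensional variety $M_{(3,3)}$,
$$I_{(3,3)}(q)=(1+q^3+q^6)(1+q+2q^2+q^3+q^4).$$

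Finally, we return to the paper of Mozgovoy \cite{Mo}. For $r=s=1$ and $m\geq2$, he shows
that $H_{\Gamma^+}$ counts pairs $(E,\varphi\colon E\to E(m-2))$, where $E$ is a vector bundle
on $\bP^1$ without negative summands. Here $\nu$ is the splitting type of $E$. Thus
\eqref{product} says that this count, with a bundle of degree $d$ weighted by $\bL^{-d}$,
is a product of shifted generating series of semistable Kronecker modules. Our proof of
this is numerical. We do not know a geometric explanation, nor a linear map from the
generators of the Cohomological Hall algebra of $\Gamma$ to $IH^*(M_\gamma)$ which would
account for \eqref{formula}.

\end{document}
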